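# A short proof of the amalgamation theorem for virtually abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merladet Uriguen and Minasyan proved that an amalgam of two finitely generated virtually abelian groups over a virtually cyclic subgroup maps to a finitely generated virtually abelian group, injectively on both factors. We prove this by writing down the map. The verification uses only cosets and basic properties of $\mathbb Z^n$. The same map answers a question of theirs about the intersection of the two images.

## 1. Introduction

The main theorem of [MM], on which that paper's applications rest, is the following.

> **Theorem** ([MM, Theorem 1.1]). Let $G=G_1*_{G_0}G_2$, where $G_1,G_2$ are finitely generated virtually abelian groups and $G_0$ is virtually cyclic. Then there are a finitely generated virtually abelian group $E$ and a homomorphism $\nu\colon G\to E$ that is injective on $G_1$ and on $G_2$.

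### Previous work

For abelian factors the theorem follows from the central product construction. For finite factors it follows from B. H. Neumann's permutational product [N]. The general case is proved in Sections 3–5 of [MM], in six steps.

1. The case of finite $G_0$ is deduced from Minasyan's theorems on virtual retracts.
2. Compatible lattices in $G_1$ and $G_2$ are obtained from the quasipotency results of Burillo and Martino.
3. All three groups are enlarged by a functor that adjoins roots, and an argument in $H^2$ shows that the enlarged edge group splits.
4. The factors are embedded in wreath products. The finite part of the edge group is then put in standard position by extending a conjugacy theorem of Parker and Quick.
5. The two copies of the cyclic part of the edge group are matched using an outer product of vectors.
6. The two copies of the finite part are matched by a conjugation, with separate arguments for a central and a non-central cyclic part.

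This is the only proof of the full theorem that I know. I could not search for work later than [MM], so my comparisons are with that proof.

### What is new

We define actions of $G_1$ and $G_2$ on one set, by one formula each, so that they agree on all of $G_0$ from the start. The edge group never has to be split, and nothing has to be corrected by conjugation. This removes steps 3 and 6 and the conjugacy theorem in step 4. Step 1 becomes a one-line reduction, and step 2 becomes a greatest common divisor. The proof invokes no result from [MM] or from any other paper.

The construction also gives $\nu(G_1)\cap\nu(G_2)=\nu(G_0)$. This answers [MM, Question 13.1], which asks whether the intersection can be made virtually cyclic.

### Borrowed ideas

Acting on a product of three sets, of which each factor moves only two, is Neumann's idea [N]. Recording the remainder in a coset decomposition as a translation is the classical monomial, or Krasner–Kaloujnine, embedding [KK]. The tensor product below is the outer product used in [MM, Lemma 5.1]. The simplification comes from combining these three ideas in a single formula.

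## 2. Proof of the theorem

By the universal property of the amalgam, it suffices to find a finitely generated virtually abelian group $E$ and embeddings $\nu_i\colon G_i\to E$, $i=1,2$, that agree on $G_0$. We may assume that $G_0$ is infinite: otherwise, replace $G_i$ by $G_i\times\mathbb Z$ for $i=0,1,2$, and restrict the resulting embeddings.

**Coordinates.** For $i=1,2$, choose a free abelian normal subgroup $N_i$ of finite index in $G_i$. As $G_0$ is infinite, some element $c\neq1$ of $G_0$ lies in both $N_1$ and $N_2$. Let $d_i$ be the greatest common divisor of the coordinates of $c$ in a basis of $N_i$, and put
$$A_i=\{y^{d_i}: y\in N_i\}.$$
Then $A_i$ is again free abelian, normal and of finite index in $G_i$, and $c$ is an element of $A_i$ whose coordinates have greatest common divisor $1$. The group $A_i\cap G_0$ is free abelian and virtually cyclic, hence cyclic. Since $c$ is not a proper power in $A_i$, it follows that
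$$A_1\cap G_0=\langle c\rangle=A_2\cap G_0. \tag{1}$$

Choose finite sets of coset representatives $R,S,T$, each containing $1$, such that
$$G_0=\bigsqcup_{r\in R}r\langle c\rangle,\qquad G_1=\bigsqcup_{s\in S}(G_0A_1)s,\qquad G_2=\bigsqcup_{t\in T}(G_0A_2)t.$$
By (1), $G_0A_i=\bigsqcup_{r\in R}rA_i$. Since $A_i$ is normal in $G_i$, every element of $G_1$ is uniquely of the form $rsa$, and every element of $G_2$ is uniquely of the form $rtb$, where $r\in R$, $s\in S$, $t\in T$, $a\in A_1$ and $b\in A_2$.

**The maps.** Let $\Omega=R\times S\times T$, and let $M=A_1\otimes_{\mathbb Z}A_2$, written additively. In coordinates, $M$ is a group of integer matrices and $a\otimes b$ is the matrix $(a_jb_k)$. Let $E$ be the group of all permutations of $\Omega\times M$ of the form
$$(\omega,x)\mapsto(\sigma(\omega),\,x+f(\omega)),\qquad \sigma\in\operatorname{Sym}(\Omega),\quad f\colon\Omega\to M.$$
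Those with $\sigma=\mathrm{id}$ form a subgroup of finite index isomorphic to $M^\Omega$. So $E$ is finitely generated and virtually abelian.

Write $c_s=s^{-1}cs\in A_1$ and $c_t=t^{-1}ct\in A_2$. For $g\in G_1$ and $g\in G_2$ respectively, define
$$
\boxed{\;
\begin{aligned}
\nu_1(g)(r,s,t,x)&=(r',\,s',\,t,\;x+a\otimes c_t), &&\text{where } grs=r's'a,\\
\nu_2(g)(r,s,t,x)&=(r',\,s,\,t',\;x+c_s\otimes b), &&\text{where } grt=r't'b.
\end{aligned}\;}
$$

**They are homomorphisms.** Let $g,h\in G_1$. If $grs=r's'a$ and $hr's'=r''s''a'$, then $hgrs=r''s''(a'a)$. Since $(a'a)\otimes c_t=a'\otimes c_t+a\otimes c_t$, we get $\nu_1(hg)=\nu_1(h)\nu_1(g)$. Also $\nu_1(1)=\mathrm{id}$. Hence each $\nu_1(g)$ is a permutation, and by its form it lies in $E$. The same argument applies to $\nu_2$.

**They are injective.** At the point $p=(1,1,1,0)$ we have
$$\nu_1(rsa)(p)=(r,s,1,\,a\otimes c),\qquad \nu_2(rtb)(p)=(r,1,t,\,c\otimes b). \tag{2}$$
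Since $c$ is a nonzero vector in both lattices, $a\otimes c$ determines $a$, and $c\otimes b$ determines $b$. So $\nu_i(g)(p)$ determines $g$.

**They agree on $G_0$.** Let $g\in G_0$ and $(r,s,t,x)\in\Omega\times M$. Write $gr=r'c^n$ with $r'\in R$ and $n\in\mathbb Z$. Then $grs=r's\,(c_s)^n$ and $grt=r't\,(c_t)^n$, so
$$\nu_1(g)(r,s,t,x)=\bigl(r',s,t,\;x+n(c_s\otimes c_t)\bigr)=\nu_2(g)(r,s,t,x).$$
This proves the theorem. $\blacksquare$

## 3. The intersection of the images

> **Addendum.** The homomorphism $\nu$ constructed above satisfies $\nu(G_1)\cap\nu(G_2)=\nu(G_0)$.

*Proof.* The inclusion $\supseteq$ is clear. For the converse, first let $G_0$ be infinite, and suppose that $\nu_1(rsa)=\nu_2(r'tb)$. By (2), $s=1$ and $a\otimes c=c\otimes b$. The coordinates of $c$ in $A_2$ have greatest common divisor $1$, so some homomorphism $\lambda\colon A_2\to\mathbb Z$ has $\lambda(c)=1$. Applying $\mathrm{id}\otimes\lambda\colon M\to A_1$ gives $a=c^{\lambda(b)}$. Hence $rsa=rc^{\lambda(b)}\in G_0$.

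If $G_0$ is finite, apply this to the groups $G_i\times\mathbb Z$ and use $G_1\cap(G_0\times\mathbb Z)=G_0$. $\blacksquare$

## References

These are cited for credit only. The proofs above do not depend on them.

**[KK]** M. Krasner and L. Kaloujnine, *Produit complet des groupes de permutations et problème d'extension de groupes III*, Acta Sci. Math. (Szeged) **14** (1951), 69–82.

**[MM]** J. Merladet Uriguen and A. Minasyan, *Property (VRC) and virtual fibering for amalgamated free products*, arXiv preprint, November 2025.

**[N]** B. H. Neumann, *Permutational products of groups*, J. Austral. Math. Soc. **1** (1960), 299–310.
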